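\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\IP}{\mathrm{IP}}

\title{Exceptional sets in polynomial recurrence along iterated differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergelson and Zelada showed that the set of large returns along an odd polynomial meets every set of iterated differences, once a set of zero density is added to it. We prove that the added set is needed for every nonlinear polynomial and every order of differencing. For cubes and second differences, no power of the measure of the set is a lower bound for the correlations. In the other direction, Gaussian systems satisfy the Furstenberg--S\'ark\"ozy theorem with no exceptional set, along iterated differences for odd polynomials and along finite IP sets for all polynomials vanishing at zero. We do not settle this for general systems, but show that a uniform version would imply an open case of the density polynomial Hales--Jewett conjecture. We also answer both questions posed by Bergelson and Zelada.
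\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine how much of the theory of diophantine approximation along iterated differences survives in measure preserving systems when no exceptional set is allowed.

We use the language of \cite{BZ}. Put $\partial(m_1,m_2)=m_2-m_1$, and define $\partial$ of a $2^\ell$-tuple to be $\partial$ of its second half minus $\partial$ of its first half. Thus
\[
\partial(m_1,\dots,m_{2^\ell})=\sum_{i=1}^{2^\ell}\epsilon_im_i,\qquad \epsilon_i=\pm1,\quad \epsilon_{2^\ell}=1,\quad \sum_i\epsilon_i=0 .
\]
For a finite or infinite sequence of integers, let
\[
D_\ell((n_k))=\{\partial(n_{j_1},\dots,n_{j_{2^\ell}})\mid j_1<\dots<j_{2^\ell}\}.
\]
A subset of $\N$ is a $\Delta_\ell$ set if it contains $D_\ell((n_k)_{k\in\N})$ for an increasing sequence in $\N$. It is a $\Delta_{\ell,r}$ set if it contains some $D_\ell((n_k)_{k=1}^r)$, and a $\Delta_{\ell,0}$ set if it is $\Delta_{\ell,r}$ for all $r\ge2^\ell$. The families $\IP$, $\IP_r$ and $\IP_0$ are defined in the same way, with the set $\mathrm{FS}((n_k))$ of finite sums of positive integers in place of $D_\ell((n_k))$.

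Let $\Phi$ be one of these families and let $d^*$ denote upper Banach density. A set is $\Phi^*$ if it meets every member of $\Phi$. A set $E$ is A-$\Phi^*$ (``almost $\Phi^*$'') if $E\cup Z$ is $\Phi^*$ for some $Z$ with $d^*(Z)=0$. A set $D$ is $\Phi$-rich if $D\setminus Z\in\Phi$ whenever $d^*(Z)=0$. So $E$ is A-$\Phi^*$ exactly when $\N\setminus E$ is not $\Phi$-rich. We write $\|\cdot\|$ for the distance to the nearest integer and $e(x)=e^{2\pi ix}$. A \emph{system} is an invertible probability preserving system $(X,\mathcal A,\mu,T)$.

\begin{thm}[{\cite[Theorems 3.8 and 1.7]{BZ}}]\label{thm:BZ}
Let $\ell\in\N$ and $\epsilon>0$.
\begin{enumerate}[(a)]
\item There is $r=r(\epsilon,\ell)$ such that $\{n\in\N\mid\|v(n)\|<\epsilon\}$ is $\Delta_{\ell,r}^*$ for every odd real polynomial $v$ of degree at most $2\ell-1$.
\item If such a polynomial satisfies $v(\Z)\subseteq\Z$, then for every system and every $A\in\mathcal A$ the set
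\[
\mathcal R_A(v,\epsilon)=\{n\in\N\mid \mu(A\cap T^{-v(n)}A)>\mu^2(A)-\epsilon\}
\]
is A-$\Delta_\ell^*$.
\end{enumerate}
\end{thm}

Part (a) has no exceptional set, and neither does the theorem of Bergelson, Furstenberg and McCutcheon \cite{BFM} that $\mathcal R_A(v,\epsilon)$ is $\IP^*$. One may therefore hope to remove it from (b). The example in \cite[Section 7]{BZ} does not rule this out, because its correlations are too large and not too small. Our first result does rule it out, however large $\ell$ is taken.

\begin{thm}\label{thm:fail}
Let $v$ be a polynomial of degree at least $2$ with $v(\Z)\subseteq\Z$ and $v(0)=0$. There is $\epsilon>0$ such that, for every $\ell\in\N$, some weakly mixing Gaussian system contains a set $A$ with $\mu(A)=\frac12$ for which $\mathcal R_A(v,\epsilon)$ is not $\Delta_\ell^*$.
\end{thm}

The closest earlier results are due to Zelada. He proved that $\mathcal R_A(v,\epsilon)$ need not be $\IP_0^*$ \cite{Z1}, and that the polynomial Khintchine theorem fails for actions of $\mathbb F_2^\omega$ \cite{Z2}. Theorem \ref{thm:fail} follows the same general plan of turning negative Fourier coefficients into small intersections. Here the negative coefficients have to occur on a whole infinite set of iterated differences.

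For cubes and second differences, the basic case of Theorem \ref{thm:BZ}, the failure is much more severe.

\begin{thm}\label{thm:cubes}
There is $c>0$ such that the following statements hold for arbitrarily small $\delta>0$.
\begin{enumerate}[(i)]
\item There are a system, a set $A$ with $\mu(A)=\delta$, and a $\Delta_2$ set on which
\[
\mu(A\cap T^{-n^3}A)\le\delta^{\,c\log(1/\delta)} .
\]
\item There is $\alpha\in\R$ such that $\{n\in\N\mid\|n^3\alpha\|<\delta\}$ is not $\Delta^*_{2,r}$ for any $r$ with $4\le r\le\delta^{-c\log(1/\delta)}$.
\end{enumerate}
\end{thm}

So no power of $\mu(A)$ can replace $\mu^2(A)$, and $r(\epsilon,2)$ is not bounded by any power of $1/\epsilon$. The system in (i) is not ergodic.

These theorems leave room for recurrence in the sense of Furstenberg and S\'ark\"ozy, where one asks only for a positive intersection. For $\IP_0$ sets this is a question of Zelada \cite[Question 1.4]{Z1}, recorded as open in \cite{Fa}. We prove it, together with its $\Delta_\ell$ analogue, for the class of systems that appears in Theorem \ref{thm:fail}.

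\begin{thm}\label{thm:gauss}
Let $(X,\mathcal A,\mu,T)$ be a Gaussian system, let $\mu(A)>0$, and let $v$ be a polynomial with $v(\Z)\subseteq\Z$ and $v(0)=0$. Put $R_c=\{n\in\N\mid\mu(A\cap T^{-v(n)}A)>c\}$.
\begin{enumerate}[(i)]
\item If $v$ is odd and $\deg v\le2\ell-1$, then $R_c$ is $\Delta^*_{\ell,r}$ for some $c>0$ and some $r$.
\item In all cases, $R_c$ is $\IP_r^*$ for some $c>0$ and some $r$.
\end{enumerate}
\end{thm}

We have not been able to prove or disprove Theorem \ref{thm:gauss} for arbitrary systems. The next statement indicates the difficulty. Its conclusion is the symmetric-difference weakening of the density polynomial Hales--Jewett conjecture, which is discussed as an open problem in \cite{Z2}.

\begin{prop}\label{prop:hard}
Fix $D,\ell\in\N$. Suppose that for each $\delta>0$ there is $c(\delta)>0$ such that
\[
\{n\in\N\mid\mu(A\cap T^{-n^D}A)>c(\delta)\}
\]
is $\Delta_\ell^*$ in every system and for every $A$ with $\mu(A)\ge\delta$. Then, for every $\delta>0$ and all large $N$, every family of at least $\delta2^{N^D}$ subsets of $\{1,\dots,N\}^D$ contains two sets whose symmetric difference is $\gamma^D$ for a non-empty $\gamma\subseteq\{1,\dots,N\}$.
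\end{prop}

Finally, we turn to the two questions in \cite{BZ}. Question 8.5 asks whether a $\Delta_{\ell,0}$-rich set can fail to be $\Delta_\ell$-rich. Question 8.15 asks whether an A-$\Delta_{\ell,0}^*$ set can fail to be A-$\IP^*$. The answers are yes and no, respectively.

\begin{thm}\label{thm:large}
\begin{enumerate}[(i)]
\item For every $\ell$, each A-$\Delta_{\ell,0}^*$ set is A-$\IP_0^*$, and hence A-$\IP^*$.
\item There is a set which is $\Delta_{\ell,0}$-rich for every $\ell$ and is not a $\Delta_\ell$ set for any $\ell$.
\item There is a set which is $\Delta_\ell^*$ for every $\ell\ge2$ and is not A-$\IP^*$.
\end{enumerate}
\end{thm}

Section \ref{sec:digits} contains the construction that underlies all our examples of systems. Theorem \ref{thm:fail} is proved in Section \ref{sec:fail}, and Theorem \ref{thm:cubes} in Section \ref{sec:cubes}. Section \ref{sec:pos} is devoted to Theorem \ref{thm:gauss} and Proposition \ref{prop:hard}, and Section \ref{sec:large} to Theorem \ref{thm:large}.

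\section{Prescribing polynomial phases along a sequence}\label{sec:digits}

In this section we record a form of the classical interpolation property of lacunary sets. Fix $D\in\N$, and let $\mathcal M_D$ be the set of monomials in $x_1,x_2,\dots$ with total degree between $1$ and $D$. For a polynomial $f=\sum_{\m\in\mathcal M_D}f_\m\m$ with integer coefficients and a function $a:\mathcal M_D\to\R$, put
\[
|f|=\sum_\m|f_\m|,\qquad a(f)=\sum_\m f_\m\,a(\m).
\]

\begin{lem}\label{lem:digits}
Let $q\ge2$, let $Q$ be a positive multiple of $q$, and let $\mathbf n=(n_k)_{k\in\N}$ with $n_k=Q^{(D+1)^k}$. For $a:\mathcal M_D\to\{0,\frac1q,\dots,\frac{q-1}q\}$ define
\[
\theta_a=\sum_{\m\in\mathcal M_D}\frac{a(\m)}{\m(\mathbf n)}\in[0,1].
\]
Then for every $f$ as above,
\[
\|\theta_af(\mathbf n)-a(f)\|\le\frac{|f|}{Q-1}.
\]
The map $a\mapsto\theta_a$ is continuous and at most two-to-one.
\end{lem}

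\begin{proof}
We have $\m(\mathbf n)=Q^{h(\m)}$, where the digits of $h(\m)$ in base $D+1$ are the exponents of $\m$. Hence the numbers $h(\m)$ are distinct positive integers.

Multiply the series for $\theta_a$ by $Q^{h(\m)}$. The terms with $h(\m')<h(\m)$ become integers, since $q$ divides $Q$. The term $\m'=\m$ becomes $a(\m)$. The remaining terms add up to at most $\sum_{j\ge1}Q^{-j}=1/(Q-1)$. This proves the inequality for monomials, and the general case follows by the triangle inequality.

The series converges uniformly in $a$. It is an expansion in base $Q$ with the digit $Qa(\m)$ in place $h(\m)+1$, and a real number has at most two such expansions.
\end{proof}

Since $n_{k+1}>2n_k$, the set $D_\ell(\mathbf n)$ lies in $\N$ for every $\ell$. In each application we attach independent random labels $\xi_k$ to the variables $x_k$, and let $a(\m)$ depend on the labels of the variables occurring in $\m$.

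\section{Theorem \ref{thm:BZ}(b) cannot be improved}\label{sec:fail}

Let $\sigma$ be a symmetric probability measure on $\T=\R/\Z$. The \emph{Gaussian system} of $\sigma$ is the shift on the centered stationary real Gaussian process $(X_n)_{n\in\Z}$ with $\E X_0X_n=\hat\sigma(n)$. It is weakly mixing when $\sigma$ has no atoms \cite[Chapters 8 and 14]{CFS}. For $A=\{X_0>0\}$, the formula for the Gaussian measure of a quadrant gives
\begin{equation}\label{eq:arcsin}
\mu(A\cap T^{-m}A)=\frac14+\frac1{2\pi}\arcsin\hat\sigma(m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $D=\deg v$, and choose $d\in\N$ so that $w=dv=\sum_{s=1}^Dw_sx^s$ has integer coefficients. Fix a prime $p\equiv1\pmod{2D}$ that does not divide $w_D$. For $b\in\mathbb F_p$ put
\[
G(b)=\frac1p\sum_{y\in\mathbb F_p}e(by^D/p).
\]
These numbers are real, because $-1$ is a $D$-th power modulo $p$. By orthogonality,
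\[
\sum_{b\ne0}G(b)=0,\qquad\sum_{b\neq0}G(b)^2=\frac{1+D(p-1)}p-1>0 .
\]
So there is $b\ne0$ with $G(b)=-\rho<0$. Choose $b'\in\mathbb F_p$ with $b'w_D=b$, and put $\epsilon=\rho/(4\pi)$. None of these choices involves $\ell$.

Let $t=2^\ell$ and $C=\sum_s|w_s|t^s$. Apply Lemma \ref{lem:digits} with $q=p$ and with $Q$ so large that $2\pi C/(Q-1)\le\rho/2$. Let $\xi=(\xi_k)_{k\in\N}$ be independent and uniform in $\mathbb F_p$. Define
\[
a_\xi(\m)=\begin{cases}b'\m(\xi)/p\bmod1&\text{if }\deg\m=D,\\0&\text{otherwise,}\end{cases}
\]
and write $\theta_\xi=\theta_{a_\xi}$.

Let $n=\sum_{i=1}^t\epsilon_in_{j_i}\in D_\ell(\mathbf n)$ and $f=w(\sum_i\epsilon_ix_{j_i})$. Then $f(\mathbf n)=dv(n)$, $|f|\le C$, and
\[
a_\xi(f)\equiv\frac bp\Big(\sum_i\epsilon_i\xi_{j_i}\Big)^D\pmod1 .
\]
The sum in parentheses is uniform in $\mathbb F_p$. Lemma \ref{lem:digits} therefore gives
\begin{equation}\label{eq:neg}
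\big|\E\,e(d\theta_\xi v(n))+\rho\big|\le\frac{2\pi C}{Q-1}\le\frac\rho2 .
\end{equation}

Let $\sigma$ be the average of the laws of $d\theta_\xi$ and $-d\theta_\xi$ in $\T$. A value of $\theta_\xi$ determines the sequence $(\xi_k^D)_{k\in\N}$ up to two possibilities, and each such sequence has probability zero. Hence $\sigma$ has no atoms.

By \eqref{eq:neg}, $\hat\sigma(v(n))\le-\rho/2$ for all $n\in D_\ell(\mathbf n)$. By \eqref{eq:arcsin}, $\mu(A\cap T^{-v(n)}A)\le\frac14-\epsilon$ for all these $n$. So $\mathcal R_A(v,\epsilon)$ misses the $\Delta_\ell$ set $D_\ell(\mathbf n)$.
\end{proof}

The same example shows that the exceptional set is needed in the statement on popular differences in \cite[Remark 6.7]{BZ}.

\begin{cor}
Let $v$, $\epsilon$ and $\ell$ be as in Theorem \ref{thm:fail}. There is $E\subseteq\N$ with $d^*(E)>0$ such that
\[
d^*(E\cap(E-v(n)))\le d^*(E)^2-\frac\epsilon2
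\]
for all $n$ in some $\Delta_\ell$ set.
\end{cor}

\begin{proof}
By the Jewett--Krieger theorem we may assume that the system is a uniquely ergodic homeomorphism of a Cantor set. Choose a clopen set $A'$ with $\mu(A\triangle A')<\epsilon/8$, fix a point $x$, and let $E=\{m\in\N\mid T^mx\in A'\}$. Unique ergodicity gives $d^*(E\cap(E-m))=\mu(A'\cap T^{-m}A')$ for every $m\in\Z$. For $m=v(n)$ with $n\in D_\ell(\mathbf n)$ this is at most $\frac14-\frac{3\epsilon}4$, while $d^*(E)^2\ge\frac14-\frac\epsilon8$.
\end{proof}

\section{Cubes along second differences}\label{sec:cubes}

We use the following theorem of Mubayi. Colorings of this kind have also been used to construct graph-codes avoiding $K_4$ (see \cite{Alon}), which suggested the argument below.

\begin{thm}[\cite{Mu}]\label{thm:mubayi}
There is $C>0$ such that, for all large $N$, the edges of the complete graph on $N$ vertices can be colored with at most $\exp(C\sqrt{\log N})$ colors so that every $K_4$ receives at least three colors.
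\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Let $N$ be large and $M=\lfloor\exp(C\sqrt{\log N})\rfloor$. Take a coloring $\kappa$ as in Theorem \ref{thm:mubayi}, with values in $\{1,\dots,M\}$, and put $\kappa(u,u)=0$. Set
\[
B=25M,\qquad q=B^4,\qquad\delta=\frac1{2q}.
\]
Then $\delta\to0$ as $N\to\infty$, and $N\ge\delta^{-c\log(1/\delta)}$ for an absolute constant $c>0$. Apply Lemma \ref{lem:digits} with $D=3$ and with $Q$ so large that $64/(Q-1)\le\delta$.

For $\xi\in\Omega=\{1,\dots,N\}^\N$ write $\kappa_{ij}=\kappa(\xi_i,\xi_j)$. Define
\[
a_\xi(x_ix_jx_k)=\frac{\kappa_{ij}+B\kappa_{jk}+B^2\kappa_{ik}}q\quad(i<j<k),\qquad
a_\xi(x_i^2x_j)=\frac{B^3\kappa_{ij}}q\quad(i<j),
\]
and let $a_\xi$ vanish on all other monomials. Write $\theta_\xi=\theta_{a_\xi}$. We claim that
\begin{equation}\label{eq:far}
\|\theta_\xi\,\partial(n_{j_1},\dots,n_{j_4})^3\|\ge\delta\quad\text{whenever $j_1<\dots<j_4$ and $\xi_{j_1},\dots,\xi_{j_4}$ are distinct.}
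\end{equation}

To simplify the notation take $j_i=i$, and let $f=(x_1-x_2-x_3+x_4)^3$, so that $|f|=64$. The monomials $x_1x_2x_3$, $x_1x_2x_4$, $x_1x_3x_4$, $x_2x_3x_4$ have coefficients $6,-6,-6,6$ in $f$. The monomial $x_i^2x_j$ has coefficient $3\epsilon_j$. Hence
\[
a_\xi(f)=\frac{F_1+BF_2+B^2F_3+B^3F_4}q,
\]
where
\begin{align*}
F_1&=6(\kappa_{23}-\kappa_{13}),&F_2&=6(\kappa_{23}-\kappa_{24}),\\
F_3&=6(\kappa_{13}+\kappa_{24}-2\kappa_{14}),&F_4&=3(\kappa_{14}+\kappa_{24}+\kappa_{34}-\kappa_{12}-\kappa_{13}-\kappa_{23}).
\end{align*}
If $F_1=F_2=F_3=0$, then $\kappa_{13}=\kappa_{23}=\kappa_{24}=\kappa_{14}$. If also $F_4=0$, then $\kappa_{12}=\kappa_{34}$, and the four labels span a $K_4$ with at most two colors. So some $F_s$ is non-zero.

Since $|F_s|\le12M\le(B-1)/2$, the numerator of $a_\xi(f)$ is a non-zero integer of absolute value less than $q/2$. Thus $\|a_\xi(f)\|\ge1/q=2\delta$, and Lemma \ref{lem:digits} gives \eqref{eq:far}.

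For (i), let $X=\Omega\times\T$ with the product of the uniform measures, and put
\[
T(\xi,x)=(\xi,x+\theta_\xi),\qquad A=\Omega\times[0,\delta).
\]
Four given labels fail to be distinct with probability at most $6/N$. By \eqref{eq:far},
\[
\mu(A\cap T^{-n^3}A)\le\frac{6\delta}N\le\frac1N\qquad\text{for all }n\in D_2(\mathbf n).
\]

For (ii), choose $\xi$ with $\xi_k=k$ for $k\le N$ and let $\alpha=\theta_\xi$. By \eqref{eq:far}, $\|n^3\alpha\|\ge\delta$ throughout $D_2((n_k)_{k=1}^N)$.
\end{proof}

\section{Recurrence without an exceptional set}\label{sec:pos}

\subsection{Gaussian systems}

Let $H$ be a real Gaussian Hilbert space that generates the $\sigma$-algebra of a probability space. We recall some facts about second quantization \cite[Chapter 4]{Ja}. Each contraction $W$ of $H$ defines a Markov operator $\Gamma(W)$ on $L^2$, which acts as $W^{\otimes k}$ on the $k$-th Wiener chaos. The map $\Gamma$ respects products and adjoints, and $\Gamma(0)$ is the expectation. If $W_j\to W$ weakly, then $\Gamma(W_j)\to\Gamma(W)$ weakly. An orthogonal decomposition of $H$ expresses the probability space as a product, and $\Gamma(W_0\oplus W_1)=\Gamma(W_0)\otimes\Gamma(W_1)$.

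The next lemma is an instance of Simon's argument that ergodic symmetric semigroups improve positivity \cite{Si}.

\begin{lem}\label{lem:improve}
Let $R$ be a self-adjoint operator on $H$ with $0\le R\le I$ and $\ker(I-R)=0$. If $g\in L^2$ is non-negative and non-zero, and $\mu(C)>0$, then $\langle g,\Gamma(R)1_C\rangle>0$.
\end{lem}

\begin{proof}
For $s>0$ let $P_s=\Gamma(R^s)=\Gamma(R)^s$ and $\varphi(s)=\langle g,P_s1_C\rangle$. By the spectral theorem, $\varphi$ is real analytic. As $s\to\infty$ we have $R^s\to0$ strongly, so $\varphi(s)\to\mu(C)\int g>0$.

For each $u>0$, the function $P_u1_C$ is positive almost everywhere on $C$. Indeed, if it vanishes on $C'\subseteq C$, then
\[
\|P_{u/2}1_{C'}\|_2^2=\langle1_{C'},P_u1_{C'}\rangle\le\langle1_{C'},P_u1_C\rangle=0 .
\]
Since $P_{u/2}$ preserves integrals, this forces $\mu(C')=0$.

Suppose that $\varphi(1)=0$. For $0<s<1$ we get $\langle P_sg,P_{1-s}1_C\rangle=0$. Both functions are non-negative, so $P_sg$ vanishes on $C$, and $\varphi(s)=0$. By analyticity $\varphi$ vanishes identically, which contradicts its behaviour at infinity.
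\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We treat both parts at once. By an \emph{$r$-configuration} we mean a set $D_\ell((n_k)_{k=1}^r)\subseteq\N$ in case (i), and a set $\mathrm{FS}((n_k)_{k=1}^r)$ in case (ii). It has at most $2^r$ elements and contains configurations of all smaller orders. We need two further properties.
\begin{enumerate}
\item[(R)] Given $r$ and $k$, there is $r'$ such that every $k$-coloring of an $r'$-configuration has a monochromatic $r$-configuration.
\item[(B)] Given $\eta>0$, there is $r$ such that, for every $\theta\in\T$, every $r$-configuration contains some $n$ with $\|\theta v(n)\|<\eta$.
\end{enumerate}
Property (R) follows from Ramsey's theorem in case (i) and from the finite unions theorem in case (ii). Property (B) is Theorem \ref{thm:BZ}(a) in case (i). In case (ii) it is the known fact that $\{n\mid\|u(n)\|<\eta\}$ is $\IP_r^*$, with $r$ depending only on $\eta$ and $\deg u$, for every real polynomial $u$ with $u(0)=0$ (see \cite[Theorem 3.9]{BZ}).

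Let $\sigma$ be the measure defining the system, and put $w_n(\theta)=e(\theta v(n))$. We identify the closed real span $H$ of the process with the space of $h\in L^2(\sigma)$ satisfying $h(-\theta)=\overline{h(\theta)}$. We identify a bounded function having this symmetry with the operator of multiplication by it. Then
\[
\mu(A\cap T^{-v(n)}A)=\langle1_A,\Gamma(w_n)1_A\rangle .
\]

Suppose the theorem fails. Then for every large $r$ there is an $r$-configuration on which this quantity is at most $1/r$. The unit ball of $L^\infty(\sigma)$ is compact and metrizable in the weak$^*$ topology. Color $n$ by the position of $w_n$ in finer and finer finite partitions of this ball, apply (R), and pass to a subsequence. We obtain $r_j$-configurations $C_j$ with $r_j\to\infty$, and a function $w$ with $|w|\le1$, such that
\[
w_n\to w\ \text{ weak}^*\qquad\text{and}\qquad\mu(A\cap T^{-v(n)}A)\to0
\]
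uniformly for $n\in C_j$ as $j\to\infty$. It follows that
\begin{equation}\label{eq:zero}
\langle1_A,\Gamma(w)1_A\rangle=0 .
\end{equation}

We claim that $w=1$ almost everywhere on $S=\{|w|=1\}$. We have
\[
\int_S|w_n-w|^2\,d\sigma=2\sigma(S)-2\operatorname{Re}\int_Sw_n\overline w\,d\sigma\to0
\]
uniformly for $n\in C_j$. Fix $\eta>0$, take $r$ from (B), and for large $j$ choose an $r$-configuration $C_j'\subseteq C_j$. For every $\theta$,
\[
|w(\theta)-1|\le2\pi\eta+\sum_{n\in C_j'}|w_n(\theta)-w(\theta)| .
\]
The sum has at most $2^r$ terms. Integrating over $S$ and letting $j\to\infty$ gives $\int_S|w-1|\,d\sigma\le2\pi\eta$. Since $\eta$ is arbitrary, the claim follows.

Write $H=H_0\oplus H_1$, where $H_0$ consists of the functions supported on $S$, and let $X=Y_0\times Y_1$ be the corresponding product. On $H_0$, $w$ is the identity. On $H_1$, $w=OR$, where $R=|w|$ and $O$ is the contraction equal to $w/|w|$ on $\{w\ne0\}$ and to $0$ elsewhere. Let $A_y\subseteq Y_1$ be the fibre of $A$ over $y\in Y_0$. Then
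\[
\langle1_A,\Gamma(w)1_A\rangle=\int_{Y_0}\big\langle\Gamma(O^*)1_{A_y},\Gamma(R)1_{A_y}\big\rangle\,dy .
\]
The function $\Gamma(O^*)1_{A_y}$ is non-negative and has the same integral as $1_{A_y}$. Moreover, $R$ has no non-zero fixed vector in $H_1$. By Lemma \ref{lem:improve}, the integrand is positive whenever $A_y$ has positive measure. This contradicts \eqref{eq:zero}.
\end{proof}

\subsection{General systems}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Let $J=\{1,\dots,N\}^D$. Suppose that $\mathcal S$ is a family of at least $\delta2^{|J|}$ subsets of $J$ with no pair of the required kind. We show that $2^{-N}>c(\delta/2)$, which bounds $N$.

Choose $\eta\in(0,\frac12)$ with $(1-2\eta)^{|J|}\ge\frac12$. Apply Lemma \ref{lem:digits} with $q=2\cdot D!$ and with $Q$ so large that $2^{\ell D}/(Q-1)<\eta$. Let $\Omega$ be the space of sequences $\xi=(\xi_k)$ of independent uniform elements of $\{0,1\}^N$. For $s=(s_1,\dots,s_D)\in J$ define
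\[
a_{\xi,s}(x_{k_1}\cdots x_{k_D})=\frac1{2\cdot D!}\sum_{\pi\in S_D}\prod_{h=1}^D\xi_{k_{\pi(h)}}(s_h),
\]
and let $a_{\xi,s}$ vanish in lower degrees. Put $\theta_\xi=(\theta_{a_{\xi,s}})_{s\in J}\in\T^J$.

Let $n=\sum_i\epsilon_in_{j_i}\in D_\ell(\mathbf n)$ and $f=(\sum_i\epsilon_ix_{j_i})^D$. Expanding $f$ as a sum over ordered $D$-tuples gives
\[
a_{\xi,s}(f)=\frac12\prod_{h=1}^D\sum_i\epsilon_i\xi_{j_i}(s_h)\equiv\frac12\,1_{\gamma^D}(s)\pmod1,
\]
where $\gamma=\{u\mid\sum_i\xi_{j_i}(u)\text{ is odd}\}$ is a uniformly random subset of $\{1,\dots,N\}$. So each coordinate of $n^D\theta_\xi$ is within less than $\eta$ of the corresponding coordinate of $\frac121_{\gamma^D}$.

On $\Omega\times\T^J$ let $T(\xi,x)=(\xi,x+\theta_\xi)$, and put
\[
A=\Omega\times\bigcup_{E\in\mathcal S}\Big(\tfrac121_E+[0,\tfrac12-\eta]^J\Big).
\]
Then $\mu(A)\ge\delta/2$. If $x$ lies in the box of $E$ and $x+n^D\theta_\xi$ lies in the box of $F$, then $E\triangle F=\gamma^D$. By the choice of $\mathcal S$, this forces $\gamma=\emptyset$. Hence $\mu(A\cap T^{-n^D}A)\le2^{-N}$ for every $n\in D_\ell(\mathbf n)$, and the hypothesis gives $2^{-N}>c(\delta/2)$.
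\end{proof}

\begin{question}
Let $v$ be odd with $v(\Z)\subseteq\Z$ and $\deg v\le2\ell-1$, and let $d^*(E)>0$. Must $\{n\in\N\mid v(n)\in E-E\}$ be $\Delta_\ell^*$?
\end{question}

\section{Relations between the notions of largeness}\label{sec:large}

\subsection{The finitary families}

By a \emph{mean} on $\Z^m$ we understand a translation invariant, finitely additive probability measure defined on all subsets. A set of positive upper Banach density has positive measure for some mean.

The following lemma is a form of the IP Szemer\'edi theorem of Furstenberg and Katznelson. We derive it from their density Hales--Jewett theorem \cite{FK}: given $k$ and $\delta>0$, there is $r$ such that every subset of $\{1,\dots,k\}^r$ of density at least $\delta$ contains a combinatorial line.

\begin{lem}\label{lem:FK}
Let $\lambda$ be a mean on $\Z^m$, let $\lambda(G)>0$, and let $u_1,\dots,u_k\in\Z^m$. There are $c>0$ and $r$ such that
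\[
\Big\{n\in\N\;\Big|\;\lambda\Big(\bigcap_{j=1}^k(G-nu_j)\Big)\ge c\Big\}
\]
is $\IP_r^*$.
\end{lem}

\begin{proof}
Let $\delta=\lambda(G)$, and take $r$ corresponding to $k$ and $\delta/2$. Given $n_1,\dots,n_r\in\N$, put $z_\omega=\sum_in_iu_{\omega_i}$ for $\omega\in\{1,\dots,k\}^r$. The density of $\{\omega\mid x+z_\omega\in G\}$ has mean $\delta$ as a function of $x$. So it is at least $\delta/2$ on a set of $x$ of measure at least $\delta/2$.

There are fewer than $(k+1)^r$ lines, so a single line serves a set of $x$ of measure at least $c=\delta/(2(k+1)^r)$. Let $n$ be the sum of the $n_i$ over the variable coordinates of this line. The vectors $z_\omega$ on the line have the form $z+nu_j$, $1\le j\le k$. Invariance of $\lambda$ finishes the proof.
\end{proof}

The next proof adds one generator at a time by multiple recurrence. Compare the treatment of Rado systems in $D$-sets in \cite{BBDF}.

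\begin{proof}[Proof of Theorem \ref{thm:large}(i)]
Passing to complements, we must show that an $\IP_0$-rich set $D$ is $\Delta_{\ell,0}$-rich. Removing a set of zero density preserves $\IP_0$-richness, so it is enough to show that $D$ is a $\Delta_{\ell,0}$ set.

If $R$ is $\IP_r^*$ for some $r$, then $d^*(D\cap R)>0$. Otherwise $D\setminus(D\cap R)$ would be an $\IP_0$ set disjoint from $R$. In particular $d^*(D)>0$.

Let $G_m$ be the set of $(n_1,\dots,n_m)\in\N^m$ such that
\[
n_k+\sum_{j<k}\eta_jn_j\in D\qquad\text{for all }k\le m\text{ and all }\eta_j\in\{-1,0,1\}.
\]
We prove by induction that $\lambda(G_m)>0$ for some mean $\lambda$ on $\Z^m$. This holds for $G_1=D$.

Suppose it holds for $m$. Apply Lemma \ref{lem:FK} to $G_m$ and the vectors $0,\pm e_1,\dots,\pm e_m$, and call the resulting set $R$. Choose a mean $\lambda'$ on $\Z$ with $\lambda'(D\cap R)>0$. If $n\in D$ and all the points $x$, $x\pm ne_1,\dots,x\pm ne_m$ lie in $G_m$, then $(n,x)\in G_{m+1}$. Define a mean on $\Z\times\Z^m$ by integrating first in $x$ against $\lambda$ and then in $n$ against $\lambda'$. It gives $G_{m+1}$ measure at least $c\lambda'(D\cap R)>0$, which completes the induction.

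So every $G_m$ is non-empty. Since $\epsilon_{2^\ell}=1$, each point of $G_m$ satisfies $D_\ell((n_k)_{k=1}^m)\subseteq D$.
\end{proof}

The inclusion just proved is strict, by \cite[Corollary 8.6]{BZ}.

\subsection{The infinitary families}

Our first example plays the role of the separation of A-$\IP^*$ from A-$\IP_0^*$ in \cite[Section 2]{BL}. The second adapts a well known construction of Straus, which removes a sparse residue class near each integer.

\begin{proof}[Proof of Theorem \ref{thm:large}(ii)]
Let $(r_k)$ be a sequence taking each value in $\N$ infinitely often, let $I_k=[4^k,2\cdot4^k]$, and put
\[
D=\bigcup_{k\in\N}\{n\in I_k\;:\;r_k\mid n\ \text{ and }\ r_k(r_k+1)\nmid n\}.
\]
Fix $r$ and a set $Z$ with $d^*(Z)=0$. Choose $m_1,\dots,m_r$ in turn, each congruent to $r$ modulo $r(r+1)$. We require that $m_i$, and its sums with all finite sums of the earlier terms, lie in $I_k\setminus Z$ for some large $k$ with $r_k=r$. This is possible because $Z$ has zero density. A sum of $j$ of the $m_i$, with $1\le j\le r$, is congruent to $jr$ modulo $r(r+1)$, so it lies in $D\setminus Z$. Hence $D$ is $\IP_0$-rich. By the proof of (i), it is $\Delta_{\ell,0}$-rich for every $\ell$.

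Every $\Delta_\ell$ set is a $\Delta_1$ set: pass to a rapidly growing subsequence and apply $\partial$ to consecutive blocks of length $2^{\ell-1}$. So it remains to show that $D$ is not a $\Delta_1$ set.

Suppose that $(n_j)$ is increasing and $n_j-n_i\in D$ whenever $i<j$. Let $I_{k(j)}$ contain $n_j-n_1$. The gaps between the intervals tend to infinity. So, for fixed $i$ and large $j$, the number $n_j-n_i$ also lies in $I_{k(j)}$. Taking $i=2$ shows that $r_{k(j)}$ divides $n_2-n_1$ for large $j$.

Hence there is an infinite set of indices $j$ on which $r_{k(j)}=r$ is constant and $n_j$ is constant modulo $r(r+1)$. Fix $i$ in this set and let $j$ in it be large. Then $n_j-n_i$ lies in $I_{k(j)}$ and is divisible by $r(r+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(iii)]
Choose distinct primes $q_k>4^k$ and let
\[
D=\{n\in\N\;:\;q_k\nmid n+k\text{ for all }k\in\N\}.
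\]
We show that $D$ is not a $\Delta_\ell$ set for any $\ell\ge2$, and that $D$ is $\IP$-rich. Its complement then has the required properties.

Suppose that $D_\ell((n_j)_{j\in\N})\subseteq D$. We may assume that $n_{j+1}>2n_j$, so that $k=\partial(n_1,\dots,n_{2^{\ell-1}})$ is positive. Choose $2^{\ell-1}$ later terms that are congruent to one another modulo $q_k$, and let $m$ be their iterated difference. Since $\ell\ge2$, its coefficients add up to zero, so $q_k\mid m$. Then $m-k\in D_\ell((n_j))$ but $m-k\notin D$, a contradiction.

Now let $d^*(Z)=0$. Suppose that $m_1<\dots<m_i$, where $i\ge0$, have been chosen with all their finite sums in $D\setminus Z$. Let $F$ consist of these sums and $0$. Choose $K$ with $|F|\sum_{k>K}4^{-k}<\frac12$, put $P=q_1\cdots q_K$, and consider the numbers $m=Pu$ with $1\le u\le U$.

For $s\in F$ and $k\le K$ we have $m+s+k\equiv s+k\not\equiv0\pmod{q_k}$. For $s\in F$ and $k>K$, at most $U/q_k+1$ values of $u$ satisfy $q_k\mid m+s+k$, and only $O(\log U)$ values of $k$ can occur. Finally, only $o(U)$ values of $u$ have $m+s\in Z$ for some $s\in F$.

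So, for large $U$, at least a third of the values of $u$ give $m+F\subseteq D\setminus Z$. Let $m_{i+1}$ be such an $m$ that exceeds $m_i$. Continuing in this way produces an $\IP$ set inside $D\setminus Z$.
\end{proof}

\begin{rem}
The restriction $\ell\ge2$ in Theorem \ref{thm:large}(iii) is necessary. Every $\IP$ set contains the differences of the partial sums of its generators, so every $\Delta_1^*$ set is $\IP^*$.
\end{rem}

\end{document}
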